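\documentclass[a4paper,12pt,reqno]{amsproc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{oprobs}{Open Problems}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mc}{\mathcal}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\title[$q$-Analogs of Group Divisible Designs]{The Existence of $q$-Analogs\\ of Group Divisible Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the known necessary conditions for a group divisible design with parameters $(v,g,k,\lambda)_q$ are sufficient once $v$ is large in terms of $q$, $g$, $k$ and $\lambda$. The designs are simple, and their groups form a Desarguesian spread of $\PG(v-1,q)$. The groups cannot be prescribed freely: reversing a single regulus can destroy existence. The construction removes parts of lifted maximum rank distance codes and rearranges the lines they cover. It also allows a second index inside the groups, which gives optimal $q$-covering designs for every block dimension.
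\end{abstract}

\maketitle

\section{Introduction}
Let $q$ be a power of a prime $p$ and $V$ a vector space of dimension $v$ over $\F_q$. Subspaces of dimension $1$, $2$, $3$ are called points, lines and planes, and subspaces without a common point are called disjoint. We write $[n]=(q^n-1)/(q-1)$ and denote Gaussian coefficients by $\gauss{n}{j}$. A \emph{$g$-spread} is a partition of the points of $V$ into $g$-dimensional subspaces. If $V$ is a vector space over $\F_{q^g}$, its one-dimensional $\F_{q^g}$-subspaces form the \emph{Desarguesian} $g$-spread.

For $2$-designs on sets, the divisibility conditions are sufficient when the number of points is large \cite{wilson}. The same holds for group divisible designs with groups of fixed size; see \cite{lw}. Over finite fields, the first nontrivial Steiner system was found in \cite{beovw}, and Keevash, Sah and Sawhney \cite{kss} proved the asymptotic existence theorem for subspace designs. Group divisible designs over finite fields were introduced by Buratti, Kiermaier, Kurz, Naki\'c and Wassermann \cite{bkknw}. In this paper we solve their existence problem in all large dimensions.

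\begin{definition}
Let $g\ge2$, $k\ge3$, $\lambda\ge1$, $\mu\ge0$ and $v>g$. A \emph{$(v,g,k;\mu,\lambda)_q$-GDD} consists of a $g$-spread of $V$, whose members are called \emph{groups}, and a set of $k$-dimensional subspaces, called \emph{blocks}. Every line contained in a group must lie in exactly $\mu$ blocks, and every other line in exactly $\lambda$ blocks. For $\mu=0$ one speaks of a \emph{$(v,g,k,\lambda)_q$-GDD}.\footnote{This is the case studied in \cite{bkknw}, where the version with two indices is also defined. Repeated blocks are not allowed.}
\end{definition}

We call $v$ \emph{admissible} if the following conditions hold. For $\mu=0$ they are the necessary conditions of \cite{bkknw}, apart from the inequality $k\le v-g$.
\begin{enumerate}[label=(A\arabic*)]
\item $g$ divides $v$.
\item $\rho=\bigl(\lambda[v-1]+(\mu-\lambda)[g-1]\bigr)/[k-1]$ is an integer.
\item $[v]\rho/[k]$ is an integer.
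\item If $g<k$, then $q^{k-g}$ divides $\lambda-\mu$.
\end{enumerate}

\begin{theorem}\label{thm:main}
For all $q,g,k,\mu,\lambda$ there is an integer $v_0$ such that for $v\ge v_0$ a $(v,g,k;\mu,\lambda)_q$-GDD exists if and only if $v$ is admissible. The groups may be taken to form the Desarguesian spread.
\end{theorem}

Earlier existence results concern special indices. The orbit construction in \cite{bkknw} gives indices divisible by $q^{(g-1)(\binom k2-1)}$, among them the parameters $(6,2,3,q^2)_q$ obtained in \cite{eh}. Small examples, such as a $(6,2,3,2)_2$-GDD, were found by computer in \cite{bkknw}, and further infinite families are constructed in \cite{wzw}. Projecting a $q$-Steiner system from a point gives a $(v,k-1,k,q^2)_q$-GDD \cite{bkknw}, so that \cite{kss} supplies these for infinitely many $v$. For the same large $v$, Theorem~\ref{thm:main} lowers the index to the least possible value $q$. For every $g\ge k$ it also determines the large $v$ for which index $1$ occurs.

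Condition (A4) has no counterpart for sets. Neither has the following dependence on the groups.

\begin{theorem}\label{thm:switch}
Let $q\ge3$, and let $v\equiv0,2\pmod 6$ be large. The Desarguesian $2$-spread is the set of groups of a $(v,2,3,q)_q$-GDD. A spread obtained from it by replacing one regulus with the opposite regulus is not.
\end{theorem}

The obstruction in Theorem~\ref{thm:switch} is a congruence, and it persists when negative multiplicities of blocks are allowed. Thus Theorem~\ref{thm:main} contains an arithmetic problem, which for ordinary subspace designs was solved in \cite{rcs}. We solve it for Desarguesian groups in Section~\ref{sec:signed}.

The second index has an application to coverings. Let $\mathrm C_q(v,k,2)$ be the least number of $k$-dimensional subspaces covering all lines of $V$.

\begin{corollary}\label{cor:cover}
For all $q$, all $k\ge3$ and all large $v$ divisible by $k(k-1)$,
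\[
\mathrm C_q(v,k,2)=\frac{[v]}{[k]}\left\lceil\frac{[v-1]}{[k-1]}\right\rceil ,
\]
so that the $q$-analog of the Sch\"onheim bound \cite{ev} is attained.
\end{corollary}

Our construction, given in Section~\ref{sec:constr}, starts from an idea of Honold, Kiermaier and Kurz \cite{hkk}, later called expurgation and augmentation \cite{ahl}. They remove a structured part of a lifted maximum rank distance (MRD) code and rearrange the uncovered lines into subspaces in a new position. We use such rearrangements to move prescribed blocks into a fixed packing, where they cancel the negative terms of an integral solution. Two further ideas are borrowed. The reduction of the index from $q^j$ to $1$ in Lemma~\ref{lma:template} is modelled on Wilson's block spreading \cite{wilson}. The procedure in Section~\ref{ssec:sep}, and its use together with an algebraic template, follow the splitting and elimination steps of \cite{keevash,kss}. The existence theorem of \cite{kss} is not used.

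\section{Preparations}
\subsection{Decompositions and the Necessary Conditions}
We fix $q,g,k,\mu,\lambda$ and from now on call every $k$-dimensional subspace a block. We work with finite integer combinations of lines and of blocks, and identify a set with the sum of its members. For a subspace $X$ let $\one_X$ be the sum of its lines. Put $\partial B=\one_B$ for blocks $B$ and extend $\partial$ linearly.

If $\partial x=y$, then $x$ is a \emph{signed decomposition} of $y$. Unless stated otherwise, its blocks may lie in any space containing the lines of $y$. A set of blocks with boundary $y$ is a \emph{decomposition} of $y$. A \emph{packing} is a set of blocks no two of which share a line. A \emph{new} space is a direct summand added to everything constructed before. For an $\F_{q^g}$-space $X$ we put
\[
y_X=\lambda\one_X+(\mu-\lambda)\sum_{G}\one_G ,
\]
where $G$ runs through the Desarguesian spread of $X$. We have to decompose $y_V$.

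Admissibility is necessary for $v\ge k$. Indeed, (A1) is needed for a spread, $\rho$ is the number of blocks through a point, and $[v]\rho/[k]$ is the number of all blocks. For (A4) we argue as in \cite{bkknw}. Let $P$ be a point of a group $G$ and $H$ a hyperplane containing $P$ but not $G$. Every block has $0$ or $q^{k-2}$ lines through $P$ that are not in $H$. Hence $q^{k-2}$ divides $\lambda q^{v-2}+(\mu-\lambda)q^{g-2}$.

Put $m=gk(k-1)$ and note that $m\ge4k$. Since $[k][k-1]$ divides $[m]$ and $[n+m]=[n]+q^n[m]$, admissibility depends only on $v$ modulo $m$.

\subsection{Lifted MRD Codes and Exchanges}\label{ssec:mrd}
Let $B$ be a block and $S$ a space of dimension $s\ge k$. Identify $S$ with $\F_{q^s}$ and $B$ with a subspace of this field. The Gabidulin code $\mc C\subseteq\Hom(B,S)$ consists of the maps $u\mapsto a_0u+a_1u^q$ with $a_0,a_1\in\F_{q^s}$. No nonzero member vanishes on a line $L$, so restriction $\mc C\to\Hom(L,S)$ is bijective. This proves the following well-known fact; cf.\ \cite{es,hkk}.

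\begin{lemma}\label{lma:mrd}
The graphs of the maps in any coset of $\mc C$ decompose the set of lines of $B\oplus S$ disjoint from $S$.
\end{lemma}

Take $s=k$ and the cosets $\mc C$ and $u^{q^2}+\mc C$. In any space $X\supset B$ of dimension $2k$ we obtain packings $\mc A\ni B$ and $\mc A'$ with $\partial\mc A=\partial\mc A'$. The members of $\mc A'$ meet $B$ in at most a line, and those of $\mc A\setminus\{B\}$ in at most a point.

To \emph{exchange} a term $\pm B$ \emph{in} $X$ means to replace it by $\pm\bigl(\mc A'-(\mc A\setminus\{B\})\bigr)$. This preserves the boundary. Each line of $B$ lies in exactly one of the new blocks, which has the sign of $B$. Any other line lies in none of them, or in one of each sign. Given a block $B^*\subset X$ meeting $B$ in a line, we can achieve $B^*\in\mc A'$ by applying an automorphism of $X$ that fixes $B$ elementwise.

\subsection{Rank over an Extension Field}
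Let $K=\F_{q^m}$, let $S$ be an $\F_q$-space, and put $F_a=K^a\oplus S$, so that $F_a\subset F_b$ for $a<b$. The $K$-subspaces of $K^a$ of dimension $1$ and $2$ are called \emph{$K$-points} and \emph{$K$-lines}.

The \emph{span} $\spn X$ of an $\F_q$-subspace $X\subseteq F_a$ is the $K$-span of its projection to $K^a$, and $\rk X=\dim_K\spn X$. Adapting the terminology of \cite{bkknw}, we call $X$ \emph{fat} if $\rk X=\dim X$, and we call a block \emph{scattered} if all its lines are fat. A scattered block is disjoint from $S$. The set of fat lines of $F_a$ is denoted by $I_a$.

A new space $Z$ added to $F_a$ will always be placed in some $F_b$ by identifying a basis of $Z$ with further unit vectors of $K^b$. For $X\subseteq F_a\oplus Z$ we then have
\begin{equation}\label{eq:rank}
\begin{split}
\rk X&=\dim X-\dim(X\cap F_a)+\rk(X\cap F_a),\\
\spn X\cap K^a&=\spn{X\cap F_a}.
\end{split}
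\end{equation}

\subsection{Separating a Signed Decomposition}\label{ssec:sep}
Let $x$ be a combination of blocks in a space $F$ with $\partial x\ge0$. Write $x$ as a sum of terms $\pm B$, with repetitions, and call these terms \emph{roots}. We transform $x$ in three steps.

\emph{Step 1.} Exchange each root $B$ in $B\oplus Z_B$, where $Z_B$ is new. Now every block meets $F$ in at most a line.

\emph{Step 2.} For each line $L\subseteq F$, match the negative blocks through $L$ with distinct positive blocks through $L$. This is possible since $\partial x\ge0$. Matched blocks $B^+$, $B^-$ come from different roots, so $B^+\cap B^-=L$. For each pair take new spaces $Z^*,Z^+,Z^-$ of dimensions $k-2,2,2$. Exchange $B^\pm$ in
\[
X^\pm=B^\pm\oplus Z^*\oplus Z^\pm
\]
in such a way that the new block through $L$ is $L\oplus Z^*=X^+\cap X^-$ both times. Cancel these two copies.

\emph{Step 3.} Exchange each negative block $M$ in $M\oplus Z_M$, where $Z_M$ is new.

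Write the result as $\mc P-\mc N$, collecting positive and negative terms.

\begin{lemma}\label{lma:sep}
We have $\partial\mc P-\partial\mc N=\partial x$, and the following hold.
\begin{enumerate}[(i)]
\item A block of $\mc P$ meets $F$ in at most a line, and a block of $\mc N$ in at most a point. These intersections lie in roots.
\item A line not contained in $F$ lies either in no block, or in exactly one block of $\mc P$ and one of $\mc N$. In particular $\mc P$ is a set and $\mc N$ is a packing.
\item Let $F=F_a$ and let all roots be scattered. Then all blocks of $\mc P$ and $\mc N$ are fat. No two of the spaces $K^a$ and $\spn N$, $N\in\mc N$, share a $K$-line.
\item Let $F=K^2$ and let all lines of $\partial x$ be fat. Then $\partial x$ has a signed decomposition into scattered blocks of $K^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each exchange space meets $F$ inside the exchanged block, and Step~2 removes all negative blocks containing a line of $F$. This gives (i). An exchange space meets the previously constructed space only in the exchanged block, except that $X^+$ and $X^-$ share the cancelled block. Hence the first assertion of (ii) holds after each of the three steps.

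(iii) Fatness and $\dim_K(\spn N\cap K^a)\le1$ follow from (i) and \eqref{eq:rank}. Let $Z$ be the sum of the new spaces of Steps 1 and 2. We claim that distinct lines $L_1,L_2\not\subseteq F$ of exchange spaces of these steps have distinct spans.

Suppose not. Then $L_1$ and $L_2$ have the same projection $Y\ne0$ to $Z$, and we first show that they lie in $B\oplus Z$ for a single root $B$. If $Y$ has a nonzero component in some $Z_B$ or $Z^\pm$, this holds because all exchange spaces involving that summand descend from one root. Otherwise $Y$ lies in one of the spaces $Z^*$, and both lines lie in the corresponding $L\oplus Z^*$. So $X=L_1+L_2$ meets $F$ inside a scattered block, and \eqref{eq:rank} gives
\[
\rk X\ge\dim Y+\min\{2,\dim X-\dim Y\}\ge3 .
\]
This contradiction proves the claim.

Now let $N_1\ne N_2$ in $\mc N$ arise in Step~3 from $M_1$ and $M_2$. If $M_1=M_2$, they lie in the fat space $M_1\oplus Z_{M_1}$, so $\spn{N_1}\cap\spn{N_2}=\spn{N_1\cap N_2}$ is at most a $K$-point. If $M_1\ne M_2$, then \eqref{eq:rank} gives
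\[
\spn{N_1}\cap\spn{N_2}=\spn{N_1\cap M_1}\cap\spn{N_2\cap M_2}.
\]
The spaces $N_i\cap M_i$ are at most lines. If both are lines, they are distinct and not in $F$, and the claim applies.

(iv) We construct a linear map $\varphi$ from the whole space to $K^2$ that is the identity on $K^2$ and sends every line $L\not\subseteq K^2$ of an exchange space to a fat line. Then $\varphi(\mc P)-\varphi(\mc N)$ is as required.

List bases of the new spaces in the order of their creation, and choose their images in this order. Suppose the last basis vector involved in $L$ is $z$. Then $L$ lies in one of the at most two exchange spaces created with $z$. It has a basis $u,\,z+w$ with $\varphi(u),\varphi(w)$ already defined. Moreover $\varphi(u)\ne0$, since $u$ lies in $K^2$ or on a line treated earlier. So $L$ excludes only the $\#K$ values $\varphi(z)\in-\varphi(w)+K\varphi(u)$. As $2\gauss{2k}{2}<q^{4k}\le\#K$, some value in $K^2$ remains.
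\end{proof}

\section{Signed Designs}\label{sec:signed}
We show that $y_V$ has a signed decomposition for large admissible $v$. The prime $p$ is treated separately from the other primes.

\subsection{The Primes Different from $p$}

\begin{lemma}\label{lma:away}
Let $y$ be a combination of lines in a space $U$ of dimension at least $k+2$. Suppose that the coefficients of the lines through each point $P$ add up to $[k-1]\rho_P$, where $\rho_P\in\Z$ and $\sum_P\rho_P=[k]b$ with $b\in\Z$. Then $q^iy$ has a signed decomposition in $U$ for some $i$.
\end{lemma}

\begin{proof}
Let $A$ be the free $\Z[1/p]$-module on the lines of $U$ modulo the boundaries of blocks of $U$. Denote classes by a bar. We must show $\bar y=0$.

Suppose an $A$-valued function $\psi$ on the points of a $(j+1)$-dimensional space has the same sum on all hyperplanes. Adding these sums over the hyperplanes through $P$ shows that $q^{j-1}\psi(P)+[j-1]\sum\psi$ does not depend on $P$. Hence $\psi$ is constant. We use this observation twice.

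Let $X\subseteq U$ have dimension $k+2$, and let $L\subset X$ be a line. The blocks of $X$ disjoint from $L$ cover every line of $X$ disjoint from $L$ exactly $q^{2(k-2)}$ times. So these lines have sum zero in $A$. Writing $\sigma_X(P)$ for the sum in $A$ of the lines of $X$ through $P$, we get
\[
q\bar L=\sum_{P\subset L}\sigma_X(P)-\overline{\one_X}.
\]
Thus $\bar L=c_X+\sum_{P\subset L}\psi_X(P)$ for all $L\subset X$, with suitable $c_X$ and $\psi_X$.

If two such spaces $X,X'$ meet in dimension $k+1$, then $\psi_X-\psi_{X'}$ is constant on $X\cap X'$, by the observation with $j=2$. Any two such spaces through given points $P,P'$ are joined by a chain of neighbours through $P,P'$. Therefore $\psi_X(P)-\psi_X(P')$ is independent of $X$. Any three points, and any two lines, lie in a common $X$. It follows that there are $c$ and $\psi$ with $\bar L=c+\sum_{P\subset L}\psi(P)$ for all lines of $U$.

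Summing over the lines of a block $B$ gives $\gauss k2c+[k-1]\sum_{P\subset B}\psi(P)=0$. By the observation with $j=k$, the function $[k-1]\psi$ has a constant value $c'$, and $\gauss k2c+[k]c'=0$. The coefficients of $y$ add up to $\gauss k2b$. Hence $\bar y=\gauss k2bc+\sum_P\rho_Pc'=0$.
\end{proof}

\subsection{The Prime $p$}
In this subsection coefficients lie in the ring $\Z_{(p)}$ of rationals with denominator prime to $p$. Let $\Omega$ be an $\F_q$-space of infinite dimension containing all spaces considered. Let $A$ now be the free $\Z_{(p)}$-module on the lines of $\Omega$ modulo the boundaries of blocks.

If $\dim X=n\ge k$, then $\overline{\one_X}=0$, since each line of $X$ lies in $\gauss{n-2}{k-2}\equiv1\pmod p$ blocks of $X$. Lemma~\ref{lma:away}, applied to $[k][k-1]L$ in dimension $k+2$, shows that $p^eA=0$ for some $e=e(q,k)$.

\begin{lemma}\label{lma:move}
Let $G$ have dimension $g<k$. The class of $q^{k-g}\one_G$ is a combination of classes of lines disjoint from $G$.
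\end{lemma}

\begin{proof}
Choose $U\supseteq G\oplus Z_0$ with $\dim Z_0=k-2$ and $\dim U\ge k+1$. The combination
\[
y=q^{k-g}\Bigl(\one_G-\sum_{L\subseteq G}\one_{L\oplus Z_0}\Bigr)
\]
has the given class and contains no line of $G$. Fix a point $P$ of $G$. The lines of $y$ through $P$ define a combination $f$ of points of $U/P$, none of them in $G/P$. Regard subspaces of $U/P$ as the sums of their points.

If $Y\subseteq U/P$ has dimension $j\le k$, then $q^{\max\{0,k-1-j\}}Y$ is a combination of $(k-1)$-dimensional subspaces. For $j=k$, add up the hyperplanes of $Y$ and divide by $[k-1]$. The case $j=k-1$ is trivial. For $j\le k-2$ take $X\supset Y$ of dimension $j+2$. The $q+1$ spaces strictly between $Y$ and $X$ have sum $X+qY$, and downward induction applies. With $Y=G/P$ we conclude that $f$ is a combination of $(k-1)$-dimensional subspaces.

Next we move these subspaces away from $G/P$. Let $P_1,\dots,P_n$ be the points occurring in $f$. Let $\tau_i$ be a linear map from $U/P$ to a new space with kernel $P_i$, and put $\sigma_J=\mathrm{id}+\sum_{i\in J}\tau_i$ for $J\subseteq\{1,\dots,n\}$. The point $\sigma_J(P_i)$ does not depend on whether $i\in J$. Hence
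\[
f=-\sum_{J\ne\emptyset}(-1)^{\#J}\sigma_J(f).
\]
For $i\in J$ the image of the injective map $\sigma_J$ meets $U/P$ inside $P_i$. So $f$ is a combination of $(k-1)$-dimensional subspaces disjoint from $G/P$.

These subspaces correspond to blocks meeting $G$ exactly in $P$. Subtracting the boundary of that combination of blocks from $y$ removes all lines through $P$ and affects no line through another point of $G$. Do this for every $P$.
\end{proof}

\begin{lemma}\label{lma:spread}
Let $g<k$, and let $V$ be an $\F_{q^g}$-space of sufficiently large dimension with Desarguesian spread $\mc G$. Then $q^{k-g}\sum_{G\in\mc G}\overline{\one_G}=0$.
\end{lemma}

\begin{proof}
Put $G_0=\F_{q^g}$. By Lemma~\ref{lma:move}, in some space $G_0\oplus Z$ the combination $q^{k-g}\one_{G_0}-\sum_{i=1}^Dc_iL_i$ is a boundary, where $D\ge1$ and the lines $L_i$ are disjoint from $G_0$. For injective $\alpha\in\Hom(G_0,\Omega)$ let $h(\alpha)\in A$ be the class of $q^{k-g}\one_{\alpha(G_0)}$. We show that $h$ behaves like a polynomial of degree less than $D$.\footnote{Killing each term by one difference is the standard argument for linear forms of finite complexity; cf.\ \cite{gt}. The group ring argument at the end of the proof is that of Olson \cite{olson}.}

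Let $\alpha,\beta_1,\dots,\beta_D\in\Hom(G_0,\Omega)$ and write $\beta_J=\sum_{i\in J}\beta_i$. If all $\alpha+\beta_J$ are injective, we claim that
\begin{equation}\label{eq:cube}
\sum_{J\subseteq\{1,\dots,D\}}(-1)^{\#J}h(\alpha+\beta_J)=0.
\end{equation}
Extend $\beta_i$ to $G_0\oplus Z$ so that it vanishes on $L_i$. Then extend $\alpha$ by mapping $Z$ isomorphically onto a new space. All $\alpha+\beta_J$ remain injective, so $h(\alpha+\beta_J)$ is the class of $\sum_ic_i(\alpha+\beta_J)(L_i)$. The $i$-th term does not depend on whether $i\in J$, and \eqref{eq:cube} follows.

Fix isomorphisms $\gamma_1,\dots,\gamma_D$ of $G_0$ onto new spaces. For every $\alpha\in\Hom(G_0,V)$ define
\[
H(\alpha)=-\sum_{J\ne\emptyset}(-1)^{\#J}h(\alpha+\gamma_J).
\]
By \eqref{eq:cube}, $H$ agrees with $h$ on injective maps. Since $\alpha+\gamma_J$ is always injective for $J\ne\emptyset$, the function $H$ satisfies \eqref{eq:cube} for all $\alpha,\beta_i\in\Hom(G_0,V)$.

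We next show $H(0)=0$. Let $B$ be a block, and for each $g$-dimensional subspace $G\subset B$ fix an isomorphism $\iota_G\colon G_0\to G$. The function $H^*(\delta)=\sum_GH(\delta\iota_G)$ on $\Hom(B,V)$ also satisfies \eqref{eq:cube}. It vanishes on injective maps, because $\sum_G\one_G$ is a multiple of $\one_B$. If $\dim V\ge kD$, apply \eqref{eq:cube} to $H^*$ at $0$, using $D$ injective maps with independent images. This gives $0=H^*(0)=\gauss kgH(0)$, and $\gauss kg$ is prime to $p$.

The $\F_{q^g}$-linear maps $G_0\to V$ form a group $C\cong V$. Let $t_1,\dots,t_n$ be the translations by the members of an $\F_p$-basis of $C$, acting on functions. Then
\[
\sum_{\alpha\in C}H(\alpha)=\Bigl(\prod_{i=1}^n(1+t_i+\dots+t_i^{p-1})\,H\Bigr)(0).
\]
The $i$-th factor equals $p$ plus a multiple of $t_i-1$. The function $H$ is annihilated by $p^e$ and by any product of $D$ operators $t_i-1$. So the sum vanishes if $n\ge e+D$. Since $H(0)=0$, the same sum equals $(q^g-1)q^{k-g}\sum_{G\in\mc G}\overline{\one_G}$.
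\end{proof}

\begin{corollary}\label{cor:signed}
There is $v_1$ such that $y_X$ has a signed decomposition for every $\F_{q^g}$-space $X$ whose dimension over $\F_q$ is admissible and at least $v_1$.
\end{corollary}

\begin{proof}
By (A2), (A3) and Lemma~\ref{lma:away}, some $q^iy_X$ has a signed decomposition. The class of $y_X$ in $A$ is zero: for $g\ge k$ this is immediate, and for $g<k$ it follows from (A4) and Lemma~\ref{lma:spread}. So $uy_X$ has a signed decomposition for some integer $u$ prime to $p$. Combine the two.
\end{proof}

\section{The Construction}\label{sec:constr}
We first describe the plan. Write $V=K^d\oplus S$ with $\dim S$ bounded. The lines inside groups are not fat, so every fat line has to be covered $\lambda$ times. We cover the fat lines by templates assembled from lifted codes. By removing template blocks and rearranging their lines, any given packing of scattered blocks can be made part of a template. This cancels those negative blocks of a signed decomposition that avoid $S$. The lines meeting $S$ are covered beforehand by the same method, with another subspace in the role of $S$.

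\subsection{Templates from Expurgated Codes}
A full lifted MRD code over a block $E$ uses all lines that project onto lines of $E$. We shall use smaller codes, so that $q^j$ blocks through a common line can share the lines above it.

\begin{lemma}\label{lma:template}
There is $s_0$ such that for $\dim S\ge s_0$ the set $I_2$ has $\lambda$ decompositions, no two of which share a block.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the set of fat lines of $K^2$. Every point lies on $q^{m-1}[m]$ of them, so Lemmas~\ref{lma:away} and~\ref{lma:sep}(iv) give $q^i\Gamma=\partial x$ with $x$ a combination of scattered blocks of $K^2$. Let $\sigma$ be the sum of all scattered blocks of $K^2$. As $\GL(2,K)$ is transitive on $\Gamma$, we have $\partial\sigma=r\Gamma$ with $r>0$. Write $q^{j-i}=ru+w$ with $0\le w<r$. For large $j$ the combination $q^iu\sigma+wx$ is nonnegative. It is then a multiset $\mc E$ of blocks with boundary $q^j\Gamma$. We also require $q^j\ge\#\Gamma$ and $j\ge2$.

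Put $\F=\F_{q^j}$ and $S_0=\F^{\Gamma}$, and fix $\theta\in\F\setminus\F_q$. A map $f\in\Hom(K^2,S_0)$ has components $f_L$, $L\in\Gamma$, which we extend to $\F$-linear forms on $K^2\otimes_{\F_q}\F$. For each $L\in\Gamma$ choose a basis $u_1,u_2$ and put
\[
w_L=u_1\otimes1+u_2\otimes\theta,\qquad \chi_L(f)=f_L(w_L).
\]
The value $\chi_L(f)$ depends only on $f|_L$, and the values $\chi_L(f)$, $L\in\Gamma$, can be prescribed independently.

Let $\mc K$ be the $\F$-space of maps on which all $\chi_L$ vanish. Since $w_{L'}\notin L\otimes\F$ for $L'\ne L$, restriction maps $\mc K$ onto $\{f\in\Hom(L,S_0);\ \chi_L(f)=0\}$. The kernels of these restrictions have equal dimension, and there are at most $\#\F$ of them. Hence they have a common complement $\mc C_0$ in $\mc K$.\footnote{Choose its basis one vector at a time. An $\F$-space is not the union of $\#\F$ proper subspaces.}

For each $L\in\Gamma$, label the members $E\supset L$ of $\mc E$ bijectively by elements $c(E,L)\in\F$. For each member $E$ choose $f_E$ with $\chi_L(f_E)=c(E,L)$ for all $L\subset E$. The graphs of the maps $(f_E+f)|_E$, $f\in\mc C_0$, cover the graph of a map $f'\colon L\to S_0$ once if $\chi_L(f')=c(E,L)$, and not at all otherwise. Taken over all $E$, they decompose the fat lines of $K^2\oplus S_0$.

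Finally let $S=S_0\oplus S_1$ with $\dim S_1\ge\max\{k,\lambda\}$. Apply Lemma~\ref{lma:mrd} with $S_1$ to every block just constructed, using $\lambda$ different cosets.
\end{proof}

From now on $\dim S\ge s_0$. We apply the lemma to $\Phi\oplus S$ for every $K$-line $\Phi$. This gives decompositions $\mc T_1(a),\dots,\mc T_\lambda(a)$ of $I_a$, the \emph{templates}, with $\mc T_i(a)\subseteq\mc T_i(a+1)$. Their blocks are scattered of rank $2$, and different templates share no block.

\subsection{Removing and Rearranging Template Blocks}

\begin{lemma}\label{lma:insert}
Let $B\subset F_b$ be a fat block. One can remove certain blocks with span in $\spn B$ from $\mc T_1(b)$ and rearrange their lines into a packing that contains $B$ and consists of blocks of rank at least $3$.
\end{lemma}

\begin{proof}
Fix a decomposition $\mc T$ of $I_2$ and a block $E_0\in\mc T$, and put $W=K^{k-2}$. Map two vectors of a basis of $E_0$ to $0$ and the others to a $K$-basis of $W$. The graph of this map is a fat block in $K^2\oplus W\oplus S$. There is an isomorphism $\spn B\oplus S\to K^2\oplus W\oplus S$ taking $B$ to this graph and having the form $(w,s)\mapsto(\alpha w,s+\tau w)$, with $\alpha$ linear over $K$ and $\tau$ linear over $\F_q$. It respects spans, and we use it as an identification.

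Remove the template blocks whose span is a complement of $W$ in $\spn B$. Their lines are exactly those that project onto fat lines of $K^2\oplus S$. For $E\in\mc T$ let $\mc C_E\subseteq\Hom(E,W)$ consist of the maps induced by $K$-linear maps $K^2\to W$. Since every line $L\subset E$ is fat, restriction $\mc C_E\to\Hom(L,W)$ is bijective. So $\mc C_E$ is an MRD code, and choosing one coset for every $E$ and taking graphs decomposes the uncovered lines.

The graph of $f\colon E\to W$ has rank $2$ if and only if $f\in\mc C_E$, and $\mc C_E\ne\Hom(E,W)$ because $k\ge3$. Choose for each $E$ a coset different from $\mc C_E$, and for $E_0$ the coset that gives $B$.
\end{proof}

\begin{lemma}\label{lma:embed}
Let $\mc M$ be a packing of scattered blocks in $F_a$. For all large $b$ there is a decomposition $\mc D\supseteq\mc M$ of $I_b$ such that every block of rank $2$ in $\mc D\setminus\mc M$ belongs to $\mc T_1(b)$.
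\end{lemma}

\begin{proof}
Apply Lemma~\ref{lma:sep} to $x=\mc T_1(a)-\mc M$, and let $F_b$ contain $\mc P$ and $\mc N$. By part (iii), Lemma~\ref{lma:insert} can be applied to all blocks of $\mc N$ simultaneously, and $\mc T_1(a)$ is not affected. We obtain a decomposition $\mc T'\supseteq\mc N\cup\mc T_1(a)$ of $I_b$. Then
\[
\mc D=\bigl(\mc T'-\mc N-\mc T_1(a)\bigr)+\mc P+\mc M
\]
is nonnegative with boundary $I_b$, hence a decomposition. The blocks of $\mc P$ have rank $k\ge3$.
\end{proof}

\begin{lemma}\label{lma:absorb}
Let $y\ge0$ be a combination of lines of $F_a$ with a signed decomposition $x$. For all large $b$ there are a set $\mc B$ and a packing $\mc N'$ of blocks in $F_b$ with
\begin{equation}\label{eq:absorb}
\partial\mc B-\partial\mc N'=y+\lambda(I_b-I_a)
\end{equation}
and the following properties.
\begin{enumerate}[(i)]
\item No block of $\mc B$ lies in $F_a$. Each block of $\mc N'$ meets $F_a$ in exactly one point, which lies in $S$. If all blocks of $x$ are disjoint from $S$, then $\mc N'=\emptyset$.
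\item A line $L\not\subseteq F_a$ lies in at most $\lambda$ blocks of $\mc B$ that meet $F_a$. If $L$ is not fat and is disjoint from $S$, it lies in no block of $\mc B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Place the blocks of $x$ in some $F_{a'}\supseteq F_a$ and apply Lemma~\ref{lma:sep} with $F=F_{a'}$. Let $\mc N'$ consist of the blocks of $\mc N$ that meet $S$, and put $\mc N''=\mc N\setminus\mc N'$. By \eqref{eq:rank} the blocks of $\mc N''$ are fat. A line in a block of $\mc N'$ either meets $S$, or is fat and disjoint from $F_{a'}$.

For every fat line $L$ covered by $\mc N'$ take a block $L\oplus Z_L$ with $Z_L$ new. These blocks form a set $\mc L$ of fat blocks disjoint from $F_{a'}$. Lemma~\ref{lma:embed} extends the packing $\mc T_1(a)\cup\mc N''\cup\mc L$ to a decomposition $\mc D$ of $I_b$. Put
\[
\mc B=\mc P+\bigl(\mc D-\mc T_1(a)-\mc N''\bigr)+\sum_{i=2}^\lambda\bigl(\mc T_i(b)-\mc T_i(a)\bigr).
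\]
Then \eqref{eq:absorb} and (i) hold.

We check that no block is repeated. A block of $\mc P$ has a line covered by $\mc N$, and a block of $\mc D$ through such a line belongs to $\mc N''\cup\mc L$. Since $\mc P\cap\mc L=\emptyset$, the first two summands share no block. The scattered blocks of $\mc P$ are fat by \eqref{eq:rank}, and the blocks of rank $2$ in $\mc D$ belong to $\mc T_1(b)$. So neither summand shares a block with the other templates.

By \eqref{eq:absorb}, a line $L\not\subseteq F_a$ that is not fat lies in a block of $\mc B$ only if it is covered by $\mc N'$. It then meets $S$ and lies in just one block. A fat line $L\not\subseteq F_a$ lies in $\lambda$ blocks, or in $\lambda+1$ if it is covered by $\mc N'$. In the latter case one of them is in $\mc L$ and misses $F_a$. This proves (ii).
\end{proof}

\subsection{The Lines Meeting $S$ and the Proof of Theorem~\ref{thm:main}}
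Now let $S$ be an $\F_{q^g}$-space whose dimension $s\ge\max\{s_0,v_1\}$ over $\F_q$ is admissible. Then every $F_b$ is an $\F_{q^g}$-space of admissible dimension. Each group has rank at most $1$ and is either contained in $S$ or disjoint from $S$.

\begin{lemma}\label{lma:cell}
For all large $b$ and for $\varepsilon\in\{0,1\}$ there is a set $\mc Q$ of blocks in $F_b$ such that $y_{F_b}-\varepsilon y_S-\partial\mc Q$ is nonnegative and has a signed decomposition into blocks disjoint from $S$.
\end{lemma}

\begin{proof}
Put $a=s$ and choose an $\F_{q^g}$-subspace $R\subset K^a$ with $\dim R=\dim S$. Some $\F_{q^g}$-linear automorphism of $F_b$ maps $R$ onto $S$, and it preserves $y_{F_b}$. So it suffices to prove the assertion with $R$ in place of $S$.

By Corollary~\ref{cor:signed} we may apply Lemma~\ref{lma:absorb} to $y=y_{F_a}-\varepsilon y_R$. Let $\mc Q$ be the set of blocks of $\mc B$ that meet $R$. With $W$ running through the $K$-points of $K^b$ outside $K^a$, we have
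\[
y_{F_b}=y_{F_a}+\lambda(I_b-I_a)+\sum_W(y_{W\oplus S}-y_S),
\]
and therefore
\[
y_{F_b}-\varepsilon y_R-\partial\mc Q=\partial(\mc B-\mc Q-\mc N')+\sum_W(y_{W\oplus S}-y_S).
\]
The blocks of $\mc B\setminus\mc Q$ and of $\mc N'$ are disjoint from $R$. By Corollary~\ref{cor:signed}, each $y_{W\oplus S}-y_S$ has a signed decomposition in the sum of $W\oplus S$ and a new space. This sum is disjoint from $R$ as well.

It remains to check nonnegativity. On lines of $F_a$ we have $\partial\mc Q\le\partial\mc B=y$. By Lemma~\ref{lma:absorb}(ii), any other line lies in at most $\lambda$ blocks of $\mc Q$, and in none if it is contained in a group.
\end{proof}

\begin{lemma}\label{lma:pack}
Let $c\ge2b\ge2$. For all large $d$ there are a partition of the $K$-points of $K^d$ into $K$-subspaces $C_1,\dots,C_n$ with $b\le\dim_KC_i<2b$, and $K$-subspaces $C_i^+\supset C_i$ of dimension $c$, no two of which share a $K$-line.
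\end{lemma}

\begin{proof}
The partition is the classical one of \cite{beutel}. If $d\ge2b$, regard $K^b$ as a subspace of the extension field $K^{d-b}$ of $K$. The graphs of the multiplication maps $K^b\to K^{d-b}$ partition the $K$-points of $K^b\oplus K^{d-b}$ outside the second summand. Continue in $K^{d-b}$.

Choose the $C_i^+$ independently, by adjoining $c-\dim_KC_i$ uniformly random vectors to $C_i$, conditioned on reaching dimension $c$. For two given indices and large $d$, the condition has probability at least $1/2$. If $C_i^+$ and $C_j^+$ share a $K$-line, then two of their random vectors lie in the span of $C_i\oplus C_j$ and the preceding vectors. So this event has probability at most $\pi=4c^2(\#K)^{4c-2d}$. It is independent of the family of all but at most $\Delta=2(\#K)^d$ of the other such events. For large $d$ we have $4\pi\Delta\le1$. The Lov\'asz Local Lemma \cite{el} then says that with positive probability none of the events occurs.
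\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity was shown in Section~2.1. For sufficiency we may fix an admissible residue class modulo $m$. Choose $S$ as above with $s$ in this class. Then $V=K^d\oplus S$ with $d$ large.

Choose $b$ so that Lemma~\ref{lma:cell} holds for $F_{b'}$ whenever $b'\ge b$. Apply Lemma~\ref{lma:absorb} to the finitely many remainders $y_{F_{b'}}-\varepsilon y_S-\partial\mc Q$ with $b\le b'<2b$ and $\varepsilon\in\{0,1\}$. In each case $\mc N'=\emptyset$, and we may use the same space $F_c$, $c\ge2b$, for all of them.

Take $C_i$ and $C_i^+$ from Lemma~\ref{lma:pack}, and put $\varepsilon_1=0$ and $\varepsilon_i=1$ for $i>1$. Transport the sets $\mc Q\cup\mc B$ to $C_i^+\oplus S$. By Lemma~\ref{lma:absorb}(i), $\mc Q$ and $\mc B$ share no block. For each $i$ we thus obtain a decomposition of
\[
y_{C_i\oplus S}-\varepsilon_iy_S+\lambda J_i ,
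\]
where $J_i$ is the set of fat lines whose span lies in $C_i^+$ but not in $C_i$. For every $K$-line contained in no $C_i^+$, take the blocks of all $\lambda$ templates with that span.

The boundaries of these parts add up to $y_V$. Indeed, the lines of $S$ are accounted for by $i=1$. A line of rank $1$ lies in exactly one $C_i\oplus S$, and the span of a fat line lies in at most one $C_i^+$. In particular different parts cover no common line, so no block is repeated.
\end{proof}

\subsection{The Proofs of Theorem~\ref{thm:switch} and Corollary~\ref{cor:cover}}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
Here $\rho=q^2[v-2]/[2]$, so every $v\equiv0,2\pmod6$ is admissible. The first assertion follows from Theorem~\ref{thm:main}.

For an alternating form $\beta$ on $V$ and a set $\mc S$ of lines, let $\nu(\mc S)$ count the members of $\mc S$ on which $\beta$ does not vanish. For a plane $B$ we have $\nu(\one_B)\in\{0,q^2\}$. Summing over all planes gives $q^2\mid[v-2]\nu(\one_V)$, hence $q^2\mid\nu(\one_V)$. Summing over the blocks of a $(v,2,3,q)_q$-GDD with spread $\mc G$ gives $q^2\mid q\bigl(\nu(\one_V)-\nu(\mc G)\bigr)$. Therefore $q\mid\nu(\mc G)$.

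Write the space spanned by the regulus as $\F_q^2\otimes\F_q^2$, with coordinates $x_{ij}$, so that the regulus and its opposite consist of the lines $a\otimes\F_q^2$ and $\F_q^2\otimes b$. Choose $t$ such that $X^2+X+t$ is irreducible over $\F_q$, and extend
\[
\beta=x_{11}\wedge x_{12}+x_{11}\wedge x_{22}+t\,x_{21}\wedge x_{22}
\]
to $V$. On the natural basis of $a\otimes\F_q^2$ the form takes the value $a_1^2+a_1a_2+ta_2^2$, and on that of $\F_q^2\otimes b$ the value $b_1b_2$. So $\nu$ equals $q+1$ on the regulus and $q-1$ on its opposite. As $q\nmid2$, at most one of the two spreads satisfies $q\mid\nu(\mc G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cover}]
In a covering every point lies in at least $\lceil[v-1]/[k-1]\rceil$ blocks, which gives the lower bound. Take $g=2$, $\lambda=1$ and $\mu=1+q^{k-2}$. Since $[v-1]\equiv[k-2]\pmod{[k-1]}$, we have $\rho=\lceil[v-1]/[k-1]\rceil$. Moreover $v$ is even and $[k]$ divides $[v]$. So $v$ is admissible, and the design of Theorem~\ref{thm:main} is a covering with $[v]\rho/[k]$ blocks.
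\end{proof}

\section{Conclusion}
The threshold $v_0$ given by our proof is very large, and Theorem~\ref{thm:main} does not decide any small case. The following questions remain.

\begin{oprobs}
\begin{enumerate}
\item Find good bounds for $v_0$. The degree $D$ obtained in Lemma~\ref{lma:spread} grows with $q$. Is there a fixed $v$ such that a $(v,2,3,q)_q$-GDD exists for every $q$?
\item For $g<k$, characterize the spreads that occur as the groups of a GDD with given index.
\item Determine the indices of simple GDDs when $\lambda$ may grow with $v$.
\item Settle the existence problem when $v/g$ is fixed and $g$ is large.
\end{enumerate}
\end{oprobs}

\end{document}
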